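\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{propn}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\alg}{\mathsf{A}}
\newcommand{\clg}{\mathsf{C}}
\newcommand{\dlg}{\mathsf{D}}
\newcommand{\mlg}{\mathsf{M}}
\newcommand{\nlg}{\mathsf{N}}
\newcommand{\halg}{\hat{\mathsf{A}}}
\newcommand{\hmlg}{\hat{\mathsf{M}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\bar\otimes}}
\newcommand{\Com}{\Delta}
\newcommand{\Nphi}{\mathfrak{N}_{\phi}}
\newcommand{\Npsi}{\mathfrak{N}_{\psi}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
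\numberwithin{equation}{section}

\begin{document}

\title[Idempotent states and invariant $C^*$-subalgebras]{Idempotent states and arbitrary invariant $C^*$-subalgebras of locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Idempotent states on an arbitrary locally compact quantum group $\G$ are shown to correspond bijectively to the nonzero right invariant $C^*$-subalgebras of $C_0(\G)$ preserved by the scaling group. Neither a conditional expectation nor integrability is assumed. Symmetric subalgebras are automatically preserved by the scaling group, so Haar idempotents correspond to all nonzero symmetric right invariant $C^*$-subalgebras. If $\G$ is regular, both Haar weights are densely defined on every nonzero right invariant $C^*$-subalgebra. This last statement fails for a coamenable semi-regular bicrossed product built from $SL_2(\br)$.
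\end{abstract}

\maketitle

Compact subgroups of a locally compact group $G$ can be recognised in two classical ways. By the theorem of Kawada and It\^o \cite{KI} they correspond to idempotent probability measures. By a theorem of Lau and Losert (see the introduction of \cite{Sal}) they correspond to the nonzero $C^*$-subalgebras of $C_0(G)$ invariant under translations on one side. The second theorem has no measure-theoretic hypothesis: vanishing at infinity already forces the subalgebra to contain integrable functions and to be the range of a conditional expectation.

In the known quantum versions these consequences are assumed. Extending the compact case \cite{FS}, Salmi and Skalski \cite{SS1} matched idempotent states on a unimodular coamenable locally compact quantum group $\G$ with the right invariant \emph{expected} $C^*$-subalgebras of $C_0(\G)$, and Haar idempotents with the symmetric ones among them. They removed unimodularity and coamenability in \cite{SS2}. Kasprzak and Khosravi \cite{KK} then replaced the conditional expectation by two conditions on a coideal of $L^\infty(\G)$: invariance under the scaling group, and \emph{integrability}, that is, semifiniteness of a Haar weight on the coideal. Their characterisation of compact quantum subgroups needs both conditions in addition to symmetry (see also \cite{FK}), and the earlier one of Salmi \cite{Sal} needs an equivariant conditional expectation. For compact $\G$, where integrability is vacuous, Neshveyev and Yamashita \cite[Theorem~3.1]{NY} showed by categorical methods that symmetry is enough.

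Here we determine which of these hypotheses are needed. Let $\G$ be any locally compact quantum group and $\clg$ any nonzero right invariant $C^*$-subalgebra of $C_0(\G)$. We prove that $\clg$ comes from an idempotent state if and only if it is preserved by the scaling group (Theorem~\ref{main}), and from a Haar idempotent if and only if it is symmetric (Theorem~\ref{haar}). The scaling condition in the first statement cannot be dropped, because of the non-standard Podle\'s spheres \cite[Section~1]{Kas}. An unconditional quantum Lau--Losert theorem would therefore assert that every $\clg$ is integrable. We prove this for all regular quantum groups (Theorem~\ref{regular}) and disprove it for semi-regular ones (Theorem~\ref{example}).

Section~1 fixes notation and lists the results we quote. In Section~2 we show how much of $\clg$ can be recovered from its weak closure. Section~3 obtains integrability from the trace on the crossed product by the modular group, and then applies the theorem of \cite{KK}. Section~4 treats symmetric subalgebras by means of Vaes's canonical implementation of actions. Section~5 deals with regular quantum groups, where the main tool is Lomonosov's lemma from the theory of invariant subspaces. Section~6 contains the counterexample.

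\section{Notation and background}

We write $[X]$ for the norm closed linear span of $X$. The symbols $\ot$ and $\vot$ denote the minimal and the von Neumann algebraic tensor product. For a vector $\xi$ in a Hilbert space $H$, the operator $\ket{\xi}:\mathbb{C}\to H$ sends $1$ to $\xi$, and $\bra{\xi}$ is its adjoint. We put $\nu_{\xi,\eta}(x)=\bra{\eta}x\ket{\xi}$.

\subsection*{Locally compact quantum groups}
We use the conventions of \cite{KV,KV2}. Throughout, $\G$ is a locally compact quantum group with $\mlg=L^\infty(\G)$, $\alg=C_0(\G)$ and coproduct $\Com$. The corresponding algebras of the dual are $\hmlg$ and $\halg$. The left and right Haar weights are $\phi$ and $\psi$, with modular groups $\sigma$ and $\sigma'$. We write $(H,\Lambda)$ for the GNS construction of $\phi$, $J$ for its modular conjugation, and $\Nphi=\{x\in\mlg:\phi(x^*x)<\infty\}$. The modular element is $\delta$. The scaling group $\tau$ satisfies
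\begin{equation}\label{tausigma}
\Com\circ\tau_t=(\sigma_t\ot\sigma'_{-t})\circ\Com .
\end{equation}
The left and right multiplicative unitaries $W\in M(\alg\ot\halg)$ and $V\in M(K(H)\ot\alg)$ satisfy $\Com(x)=W^*(1\ot x)W=V(x\ot1)V^*$. The formula $W^*(\Lambda(x)\ot\Lambda(a))=(\Lambda\ot\Lambda)(\Com(a)(x\ot1))$, combined with the standard identity $yJ\Lambda(b)=JbJ\Lambda(y)$, gives
\begin{equation}\label{Wformula}
\Com(a)(1\ot\ket{J\Lambda(b)})=(1\ot JbJ)\,W^*(1\ot\ket{\Lambda(a)}),\qquad a,b\in\Nphi .
\end{equation}

Put $R_\nu=(\id\ot\nu)\Com$. This acts on $\alg$ if $\nu\in\alg^*$, and it is a normal map on $\mlg$ if $\nu\in\mlg_*$. For $X\subset\mlg$ let
\[
\mathcal{R}(X)=\{R_\nu(x):\nu\in\mlg_*,\ x\in X\}.
\]
The cancellation law $[\Com(\alg)(1\ot\alg)]=\alg\ot\alg$ implies that $[\mathcal{R}(\alg)]=\alg$. It also implies that for $x\in\alg$ and $\xi\in H$
\begin{equation}\label{cancel}
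x\ot\ket{\xi}\in\big[\Com(c)(1\ot\ket{J\Lambda(b)}):c\in\alg\cap\Nphi,\ b\in\Nphi\big].
\end{equation}
Let $\Lambda_\psi=\Lambda(\,\cdot\,\delta^{1/2})$ be the GNS map of $\psi$. If $\nu=\nu_{\xi,\eta}$ with $\xi\in\dom(\delta^{1/2})$, then $R_\nu$ preserves $\Npsi$ and $\Nphi$, and
\begin{equation}\label{Vformula}
\Lambda_\psi\circ R_\nu=(\id\ot\nu_{\xi,\eta})(V)\circ\Lambda_\psi,\qquad
\Lambda\circ R_\nu=(\id\ot\nu_{\delta^{1/2}\xi,\eta})(V)\circ\Lambda .
\end{equation}
The first formula defines $V$, and the second is its usual reformulation through $\Com(\delta)=\delta\ot\delta$; see \cite[Section~7]{KV}.

\subsection*{Idempotent states}
Let $\alg_u=C_0^u(\G)$ and let $\mathbb{W}\in M(\alg_u\ot\halg)$ be the lift of $W$ \cite{Kus}. The convolution $\star$ on $\alg_u^*$ is separately weak$^*$-continuous. Each $\rho\in\alg_u^*$, and so each $\rho\in\alg^*$, defines a normal map on $\mlg$ by
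\[
L_\rho(x)=(\rho\ot\id)\big(\mathbb{W}^*(1\ot x)\mathbb{W}\big).
\]
These maps preserve $\alg$, commute with all $R_\nu$, and satisfy $L_\rho L_\mu=L_{\mu\star\rho}$. For $x\in\alg$ the map $\rho\mapsto L_\rho(x)$ is continuous from the weak$^*$ topology to the $\sigma$-weak topology. An \emph{idempotent state} is a state $\omega$ of $\alg_u$ with $\omega\star\omega=\omega$. It is a \emph{Haar idempotent} if it is induced by the Haar state of a compact quantum subgroup.

\begin{deft}
A $C^*$-subalgebra $\clg\subset\alg$ is \emph{right invariant} if $R_\mu(\clg)\subset\clg$ for all $\mu\in\alg^*$. It is \emph{expected} if it is the range of a conditional expectation preserving $\phi$ and $\psi$. It is \emph{symmetric} if $W^*(\clg\ot1)W\subset M(\clg\ot\halg)$.
\end{deft}

\begin{tw}[{\cite[Theorems 1 and 5, Proposition 4]{SS2}}]\label{SS}
The map $\omega\mapsto L_\omega(\alg)$ is a bijection from the idempotent states onto the right invariant expected $C^*$-subalgebras of $\alg$. The conditional expectation is $L_\omega$, and it commutes with $\tau$. The algebra $L_\omega(\alg)$ is symmetric if and only if $\omega$ is a Haar idempotent.
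\end{tw}

\subsection*{Coideals}
A \emph{right coideal} is a von Neumann subalgebra $\nlg\subset\mlg$ with $\Com(\nlg)\subset\nlg\vot\mlg$, or equivalently $\mathcal{R}(\nlg)\subset\nlg$. It is \emph{integrable} if $\phi|_\nlg$ is semifinite, and \emph{normal} if $W^*(\nlg\ot1)W\subset\nlg\vot\hmlg$. The sources state the following facts for left coideals and $\psi$; the unitary antipode converts them to the form below.

\begin{tw}\label{coideals}
Let $\nlg$ be a right coideal.
\begin{enumerate}
\item The span of $\mathcal{R}(\nlg)$ is $\sigma$-weakly dense in $\nlg$ \cite[Corollary 2.7]{KS2}.
\item $(\nlg'\cap\hmlg)'\cap\mlg=\nlg$ \cite[Theorem 3.9]{KS1}.
\item If $\nlg\cap\Nphi\neq\{0\}$, then $\nlg$ is integrable \cite[Proposition 3.2]{KKS}.
\item If $\nlg$ is integrable and preserved by $\tau$, then $\nlg=L_\omega(\mlg)$ for an idempotent state $\omega$ \cite[Theorem 4.2]{KK}.
\end{enumerate}
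\end{tw}

\section{Right invariant $C^*$-subalgebras and their weak closures}

The nondegeneracy statement in our first lemma is \cite[Proposition 3.1]{KK}. The sharper form is needed in Section~5.

\begin{lem}\label{transitive}
Let $\clg$ be a right invariant $C^*$-subalgebra of $\alg$ and let $0\neq c\in\clg$. Then $[\clg\,\mathcal{R}(c)]=\clg$ and $[\alg\clg]=\alg$.
\end{lem}

\begin{proof}
We first note that $L_\rho$ is faithful for every state $\rho$ of $\alg$. Indeed, $\{x\in\mlg:L_\rho(x^*x)=0\}=\mlg p$ for a projection $p\neq1$. For positive $\nu\in\mlg_*$ we have $L_\rho(R_\nu(p))=R_\nu(L_\rho(p))=0$, so $R_\nu(p)\in p\mlg p$. Hence $\Com(p)\leq p\ot1$, and $p=0$ by \cite[Lemma 6.4]{KV}.

The closed left ideal $[\clg\,\mathcal{R}(c)]$ of $\clg$ contains $\mathcal{R}(c)$. If it were proper, it would lie in the left kernel of a state of $\clg$. Extend this state to a state $\rho$ of $\alg$, with GNS representation $\pi$ and cyclic vector $\Omega$. Then $\pi(R_\nu(c))\Omega=0$ for all $\nu\in\mlg_*$, so $(\pi\ot\id)(\Com(c))$ vanishes on $\Omega\ot H$. This says that $L_\rho(c^*c)=0$, a contradiction.

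Applying the first equality to $\alg$ in place of $\clg$ gives $\alg=[\alg\,\mathcal{R}(c)]\subset[\alg\clg]$.
\end{proof}

The next lemma turns strong convergence into norm convergence.

\begin{lem}\label{strongnorm}
If a bounded net $(m_i)$ in $\mlg$ converges strongly to $0$, then $\|R_\nu(m_i)x\|\to0$ for all $x\in\alg$ and $\nu\in\mlg_*$.
\end{lem}

\begin{proof}
Write $\nu=\nu_{\xi,\eta}$, so that $\|R_\nu(m_i)x\|\leq\|\eta\|\,\|\Com(m_i)(x\ot\ket{\xi})\|$. By \eqref{cancel} we may replace $x\ot\ket{\xi}$ by $\Com(c)(1\ot\ket{J\Lambda(b)})$ with $b,c\in\Nphi$. Then \eqref{Wformula} gives
\[
\|\Com(m_ic)(1\ot\ket{J\Lambda(b)})\|\leq\|b\|\,\|m_i\Lambda(c)\|\longrightarrow0.\qedhere
\]
\end{proof}

\begin{propn}\label{closure}
\leavevmode
\begin{enumerate}
\item Let $\clg$ be a nonzero right invariant $C^*$-subalgebra of $\alg$. Then $\nlg=\clg''$ is a right coideal and
\[
\alg\cap[\mathcal{R}(\nlg)]\subset\clg\subset\alg\cap\nlg .
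\]
If $\G$ is coamenable, then $\clg=\alg\cap\nlg$.
\item If $\nlg$ is a right coideal with $\alg\cap\nlg\neq\{0\}$, then $\alg\cap\nlg$ is right invariant and $(\alg\cap\nlg)''=\nlg$.
\end{enumerate}
\end{propn}

\begin{proof}
(i) By Lemma~\ref{transitive} an approximate unit $(e_k)$ of $\clg$ is also one for $\alg$. So $\nlg$ is the $\sigma$-weak closure of $\clg$, and it is a right coideal because the maps $R_\nu$, $\nu\in\mlg_*$, are normal. Each element of $\nlg$ is the strong limit of a bounded net in $\clg$, so Lemma~\ref{strongnorm} yields
\begin{equation}\label{mult}
\mathcal{R}(\nlg)\,\clg\subset\clg .
\end{equation}
If $y\in\alg\cap[\mathcal{R}(\nlg)]$, then $ye_k\in\clg$ and $ye_k\to y$ in norm. Thus $y\in\clg$.

If $\G$ is coamenable, then $\mlg_*$ has a bounded approximate identity $(\nu_i)$ \cite{BT}. Since $\alg=[\mathcal{R}(\alg)]$ and $R_{\nu_i}R_\nu=R_{\nu_i\star\nu}$, we have $R_{\nu_i}(y)\to y$ for every $y\in\alg$. Hence $\alg\cap\nlg\subset[\mathcal{R}(\nlg)]$.

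(ii) Put $\clg=\alg\cap\nlg$. For $x\in\clg$ the element $\Com(x)\in M(K(H)\ot\alg)$ commutes with $\nlg'\ot1$, so $R_\mu(x)\in\clg$ for all $\mu\in\alg^*$. Applied to $\alg$ itself, \eqref{mult} gives $\mathcal{R}(\mlg)\alg\subset\alg$, and therefore $\mathcal{R}(\nlg)\clg\subset\clg$. An approximate unit of $\clg$ converges strongly to $1$, so $\mathcal{R}(\nlg)\subset\clg''$. Now use Theorem~\ref{coideals}(i).
\end{proof}

\section{Correspondence between idempotent states and subalgebras preserved by the scaling group}

A spectral cut-off of a norm limit of elements of finite trace again has finite trace. For a general weight this is false, but it can be used after passing to the crossed product by the modular group. This passage is a standard device in the study of KMS weights; see for example \cite[Chapter 8]{Tho}.

\begin{lem}\label{core}
Let $\nlg\subset\mlg$ be a von Neumann subalgebra with $\sigma_t(\nlg)=\nlg$ for all $t\in\br$. If $\nlg$ contains a nonzero element $a$ of the norm closure of $\Nphi$, then $\nlg\cap\Nphi\neq\{0\}$.
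\end{lem}

\begin{proof}
The crossed product $\mlg\rtimes_\sigma\br$ is generated by $\mlg$ and a group $(h^{it})_{t\in\br}$ implementing $\sigma$. Let $T$ be the faithful operator valued weight onto $\mlg$ obtained by integrating the dual action, and let $\tilde\phi=\phi\circ T$. There is a normal semifinite faithful trace with $\tilde\phi=\tr(h\,\cdot\,)$; see \cite[Chapters X and XII]{Tak}. The subalgebra $\nlg\rtimes_\sigma\br$ is preserved by the dual action, and its fixed point algebra is $\nlg$.

Let $e$ be the spectral projection of $h$ for $[r^{-1},r]$, with $r$ so large that $z=eae\neq0$. The dual action rescales $h$, so $T(e)$ is a finite multiple of $1$. On positive elements supported under $e$ we have $r^{-1}\tr\leq\tilde\phi\leq r\tr$.

Fix $0<\varepsilon<\|z\|$. Choose $b\in\Nphi$ with $\|a-b\|\leq\varepsilon/2$ and put $y=ebe$. Since $e$ is in the centraliser of $\tilde\phi$,
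\[
\tr(y^*y)\leq r\,\tilde\phi(y^*y)\leq r\,\tilde\phi(b^*eb)=r\,\phi(b^*T(e)b)<\infty .
\]
Let $p$ be the spectral projection of $|z|$ for $[\varepsilon,\infty)$. Then $0\neq p\leq e$ and $p\in\nlg\rtimes_\sigma\br$. For $\xi$ in the range of $p$ we have $\|y\xi\|\geq\frac{\varepsilon}{2}\|\xi\|$. Hence $p\leq4\varepsilon^{-2}py^*yp$, and $\tr(p)<\infty$.

The element $T(p)$ is nonzero. It is bounded, because $T(p)\leq T(e)$, and so it belongs to $\nlg_+$. Finally $\phi(T(p))=\tilde\phi(p)\leq r\tr(p)<\infty$.
\end{proof}

\begin{tw}\label{main}
Let $\G$ be a locally compact quantum group and $\clg$ a nonzero right invariant $C^*$-subalgebra of $\alg=C_0(\G)$. The following are equivalent:
\begin{enumerate}
\item $\clg=L_\omega(\alg)$ for an idempotent state $\omega$;
\item $\clg$ is expected;
\item $\tau_t(\clg)=\clg$ for all $t\in\br$;
\item $\tau_t(\clg)\subset\clg''$ for all $t\in\br$.
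\end{enumerate}
Thus $\omega\mapsto L_\omega(\alg)$ is a bijection from the idempotent states onto the nonzero right invariant $C^*$-subalgebras preserved by the scaling group.
\end{tw}

\begin{proof}
Theorem~\ref{SS} gives (i)$\Leftrightarrow$(ii), (i)$\Rightarrow$(iii) and the injectivity of the map. The implication (iii)$\Rightarrow$(iv) is trivial.

Assume (iv), so that the right coideal $\nlg=\clg''$ is preserved by $\tau$. By \eqref{tausigma},
\[
\sigma_t(R_\nu(n))=R_{\nu\circ\sigma'_t}(\tau_t(n))\in\nlg,\qquad n\in\nlg,\ \nu\in\mlg_* .
\]
Theorem~\ref{coideals}(i) now shows that $\sigma$ preserves $\nlg$. As $\alg\cap\Nphi$ is norm dense in $\alg$, Lemma~\ref{core} applies to any nonzero $a\in\clg$. By Theorem~\ref{coideals}(iii) and (iv) there is an idempotent state $\omega$ with $\nlg=L_\omega(\mlg)$.

Since $L_\omega$ fixes $\nlg$ pointwise, $\clg\subset L_\omega(\alg)$. Conversely, $\alg=[\mathcal{R}(\alg)]$ and $L_\omega$ commutes with each $R_\nu$. Hence $L_\omega(\alg)\subset\alg\cap[\mathcal{R}(\nlg)]$, which is contained in $\clg$ by Proposition~\ref{closure}.
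\end{proof}

When the scaling group is trivial no hypothesis remains. The following corollary contains the theorem of Lau and Losert, and also its dual version proved for amenable groups in \cite{Sal}.

\begin{cor}
If the scaling group of $\G$ is trivial, in particular if $\G$ is of Kac type, then every nonzero right invariant $C^*$-subalgebra of $\alg$ equals $L_\omega(\alg)$ for a unique idempotent state $\omega$.
\end{cor}

\section{Haar idempotents and symmetric subalgebras}

We show next that symmetry implies invariance under the scaling group. The main step is to exhibit a normal coideal as the set of common fixed points of some of the maps $L_\rho$.

In this section $\hmlg$ carries the coproduct $\Gamma(y)=W(y\ot1)W^*$, and $\Gamma'$ denotes the opposite coproduct. Both make $\hmlg$ a locally compact quantum group, with the same unitary antipode $\hat R$. A \emph{representation} of $(\hmlg,\Gamma)$ is a unitary $X\in B(K)\vot\hmlg$ with $(\id\ot\Gamma)(X)=X_{12}X_{13}$. Its \emph{coefficients} are the slices $(\nu\ot\id)(X)$, $\nu\in B(K)_*$. Every representation has the form $(\pi\ot\id)(\mathbb{W})$ for a nondegenerate representation $\pi$ of $\alg_u$ \cite{Kus}. If $j$ is a $^*$-anti-automorphism of $B(K)$, then $(j\ot\hat R)(X)$ is again a representation.

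We need the canonical implementation of Vaes \cite{Vae}. Let $\beta$ be a right action of a locally compact quantum group with unitary antipode $R$ on a von Neumann algebra in standard form on $K$. Let $J_K$ be the modular conjugation and $j(t)=J_Kt^*J_K$. Then there is a representation $\mathbf{U}$ on $K$ such that $\beta(y)=\mathbf{U}(y\ot1)\mathbf{U}^*$ and $(j\ot R)(\mathbf{U})=\mathbf{U}$.

\begin{propn}\label{fixed}
If $\nlg$ is a normal right coideal, then there is a set $F$ of states of $\alg_u$ such that
\[
\nlg=\{m\in\mlg:L_\rho(m)=m\text{ for all }\rho\in F\}.
\]
\end{propn}

\begin{proof}
Put $\dlg=\nlg'\cap\hmlg$. It suffices to find a representation $X=(\pi\ot\id)(\mathbb{W})$ whose coefficients generate $\dlg$ as a von Neumann algebra. Indeed, by Theorem~\ref{coideals}(ii), an element $m\in\mlg$ then lies in $\nlg$ exactly when $X^*(1\ot m)X=1\ot m$. So we can take for $F$ the vector states of $\pi$.

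\smallskip
\emph{Step 1: two commuting actions on $\dlg$.}
Let $y\in\dlg$ and $n\in\nlg$. Both $W^*(1\ot n)W$ and $W^*(n\ot1)W$ lie in $\nlg\vot B(H)$, so they commute with $y\ot1$. Thus $\Gamma(y)$ commutes with $1\ot n$ and $n\ot1$, which means that $\Gamma(\dlg)\subset\dlg\vot\dlg$. The restrictions $\alpha=\Gamma|_\dlg$ and $\alpha'=\Gamma'|_\dlg$ are therefore commuting right actions, and $\beta=(\alpha'\ot\id)\alpha$ is a right action of the direct product $(\hmlg,\Gamma')\times(\hmlg,\Gamma)$.

Let $\mathbf{U}\in B(K)\vot\hmlg\vot\hmlg$ be the canonical implementation of $\beta$. Like any representation of a direct product, it factorises as
\[
\mathbf{U}=U'_{12}U_{13}=U_{13}U'_{12},
\]
where $U'$ and $U$ are its restrictions to the two factors. Then
\begin{equation}\label{restrict}
(\id\ot\id\ot\Gamma)(\mathbf{U})=\mathbf{U}_{123}U_{14},
\end{equation}
which shows that the factorisation is unique. Together with $(\id\ot\id\ot\Gamma)\beta=(\beta\ot\id)\alpha$, formula \eqref{restrict} gives $\alpha(y)=U(y\ot1)U^*$. In the same way $\alpha'(y)=U'(y\ot1)U'^*$. Uniqueness and $(j\ot\hat R\ot\hat R)(\mathbf{U})=\mathbf{U}$ give
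\begin{equation}\label{selfconj}
(j\ot\hat R)(U)=U,\qquad(j\ot\hat R)(U')=U' .
\end{equation}

\smallskip
\emph{Step 2: the coefficients of $U$.}
Let $n\in\nlg$ and let $t\in B(K)$ be a slice of $U^*(1\ot n)U$ by a normal functional on the second leg. As $1\ot n$ commutes with $U(\dlg\ot1)U^*\subset\dlg\vot\dlg$, the operator $t$ commutes with $\dlg$. So $j(t)\in\dlg$. As $U_{13}$ commutes with $U'_{12}$, the operator $t\ot1$ commutes with $U'$, and by \eqref{selfconj} so does $j(t)\ot1$. Hence $\Gamma'(j(t))=j(t)\ot1$, which forces $t$ to be a scalar. We conclude that there is a $^*$-homomorphism $\theta:\nlg\to B(H)$ with
\begin{equation}\label{theta}
(1\ot n)U=U(1\ot\theta(n)),\qquad n\in\nlg .
\end{equation}

Let $E$ be the space of coefficients of $U$. By \eqref{theta}, $EE^*\subset\dlg$ and $E^*E$ commutes with $\theta(\nlg)$. The slices $(\nu\ot\id)(U(y\ot1)U^*)$, $y\in\dlg$, lie in the $\sigma$-weakly closed span of $EE^*$. They span a dense subspace of $\dlg$, by Theorem~\ref{coideals}(i) for $(\hmlg,\Gamma')$. So $\dlg$ is the $\sigma$-weakly closed span of $EE^*$. Since $\hat R(E)=E$ by \eqref{selfconj}, the algebra $\dlg_1=\hat R(\dlg)$ is the $\sigma$-weakly closed span of $E^*E$. Note that $\Gamma(\dlg_1)\subset\dlg_1\vot\dlg_1$ as well.

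\smallskip
\emph{Step 3: a representation with coefficients in $\dlg_1$.}
Consider the unitary $Z=U_{12}U_{13}^*U_{12}^*$ on $K\ot H\ot H$. By \eqref{theta} it commutes with $1\ot\nlg\ot1$, so $Z\in B(K)\vot\dlg\vot\hmlg$. Moreover
\begin{align*}
(\id\ot\id\ot\Gamma)(Z)&=U_{12}U_{14}^*U_{13}^*U_{12}^*,\\
(\id\ot\alpha\ot\id)(Z)&=U_{12}U_{13}U_{14}^*U_{13}^*U_{12}^*,
\end{align*}
and hence $(\id\ot\id\ot\Gamma)(Z)=Z_{123}\,(\id\ot\alpha\ot\id)(Z)$. Now let the middle leg $\dlg$ act on $K$ rather than on $H$, and put
\[
Y=Z\,U_{23}\in B(K\ot K)\vot\hmlg .
\]
Since $U$ implements $\alpha$,
\[
(\id\ot\id\ot\Gamma)(Y)=Z_{123}\,U_{23}Z_{124}U_{23}^*\,U_{23}U_{24}=Y_{123}Y_{124}.
\]
So $Y$ is a representation. Its matrix entries are $\sigma$-weakly convergent sums of elements of $E^*E$, so its coefficients lie in $\dlg_1$.

\smallskip
\emph{Step 4: these coefficients generate $\dlg_1$.}
For $y\in\dlg_1$ put $\kappa(y)=U(1\ot y)U^*$. By \eqref{theta}, $\kappa$ is a faithful normal $^*$-homomorphism from $\dlg_1$ to $B(K)\vot\dlg$. We have $(\id\ot\alpha)(\kappa(y))=U_{12}U_{13}\Gamma(y)_{23}U_{13}^*U_{12}^*$, and therefore
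\[
Y(\kappa(y)\ot1)Y^*=Z\,(\id\ot\alpha)(\kappa(y))\,Z^*=(\kappa\ot\id)(\Gamma(y)).
\]
So the von Neumann algebra generated by the coefficients of $Y$ contains all slices $(\nu\ot\id)(\Gamma(y))$ with $y\in\dlg_1$. By Theorem~\ref{coideals}(i) it equals $\dlg_1$. The coefficients of the representation $X=(j\ot j\ot\hat R)(Y)$ then generate $\hat R(\dlg_1)=\dlg$.
\end{proof}

\begin{tw}\label{haar}
Let $\G$ be a locally compact quantum group and $\clg$ a nonzero right invariant $C^*$-subalgebra of $\alg$. The following are equivalent:
\begin{enumerate}
\item $\clg=L_\omega(\alg)$ for a Haar idempotent $\omega$;
\item $\clg$ is symmetric;
\item the coideal $\clg''$ is normal.
\end{enumerate}
Thus $\omega\mapsto L_\omega(\alg)$ is a bijection from the Haar idempotents onto the nonzero symmetric right invariant $C^*$-subalgebras of $\alg$.
\end{tw}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is part of Theorem~\ref{SS}, and (ii)$\Rightarrow$(iii) follows by taking weak closures.

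Assume (iii). Put $\nlg=\clg''$ and take $F$ from Proposition~\ref{fixed}. For $\rho\in F$ let $\omega_\rho$ be a weak$^*$ cluster point of the means $\frac1n\sum_{k=1}^n\rho^{\star k}$. It is a positive functional with $\omega_\rho\star\rho=\omega_\rho$, and consequently $\omega_\rho\star\omega_\rho=\omega_\rho$. Every $x\in\alg$ fixed by $L_\rho$ is fixed by $L_{\omega_\rho}$. This applies to the elements of $\clg\neq\{0\}$, so $\omega_\rho$ is nonzero and hence an idempotent state. As $L_\rho L_{\omega_\rho}=L_{\omega_\rho}$, the fixed points of $L_\rho$ in $\alg$ form exactly the set $L_{\omega_\rho}(\alg)$. Therefore
\[
\alg\cap\nlg=\bigcap_{\rho\in F}L_{\omega_\rho}(\alg),
\]
and this set is preserved by $\tau$, by Theorem~\ref{SS}. In particular $\tau_t(\clg)\subset\nlg$, so Theorem~\ref{main} gives an idempotent state $\omega$ with $\clg=L_\omega(\alg)$.

For $c,d\in\clg$ and $y\in\halg$, the element $W^*(c\ot1)W(d\ot y)$ lies both in $\alg\ot\halg$ and in $\nlg\vot\hmlg$. It is thus fixed by $L_\omega\ot\id$ and belongs to $\clg\ot\halg$. Taking adjoints handles multiplication on the other side. So $\clg$ is symmetric, and $\omega$ is a Haar idempotent by Theorem~\ref{SS}.
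\end{proof}

\section{Right invariant $C^*$-subalgebras of regular quantum groups}

We now drop all conditions on the subalgebra. Recall that $\G$ is \emph{regular} if $[(\id\ot\nu)(\Sigma V):\nu\in B(H)_*]$ equals $K(H)$, where $\Sigma$ is the flip, and \emph{semi-regular} if this space contains $K(H)$. One may equally use $W$ here. For regular $\G$ we have, by \cite[Proposition 2.6]{BSV} and \cite[Proposition 3.6]{BS} respectively,
\begin{gather}
x\,(\id\ot\nu)(V)\in K(H),\qquad x\in\alg,\ \nu\in B(H)_*,\label{reg1}\\
(\alg\ot1)\,W\,(1\ot K(H))\subset\alg\ot K(H).\label{reg2}
\end{gather}
We shall find square integrable elements in a right invariant subalgebra as fixed vectors of compact operators.

\begin{lem}\label{compact}
If $\G$ is regular, $x\in\alg$ and $\nu\in\mlg_*$, then $m\mapsto xR_\nu(m)$ is a compact operator on the Banach space $\alg$.
\end{lem}

\begin{proof}
Write $\nu=\nu_{\xi,\eta}$ and $x=x_1x_2^*$ with $x_1,x_2\in\alg$. Then
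\[
xR_\nu(m)=x_1\,(x_2\ot\ket{\eta})^*\,\Com(m)(1\ot\ket{\xi}).
\]
By \eqref{cancel} and \eqref{Wformula}, this operator is a norm limit of linear combinations of operators
\[
m\longmapsto x_1(1\ot\bra{J\Lambda(b)})\,\Com(c^*m)(1\ot\ket{\xi})
=(1\ot\bra{m^*\Lambda(c)})\,(x_1\ot1)\,W\,(1\ot\ket{Jb^*J\xi}),
\]
with $b,c\in\Nphi$. By \eqref{reg2}, $(x_1\ot1)W(1\ot\ket{Jb^*J\xi})$ is a norm limit of finite sums $\sum_k a_k\ot\ket{\zeta_k}$ with $a_k\in\alg$. Each such sum gives an operator of finite rank.
\end{proof}

The next lemma is a standard consequence of the Fredholm alternative.

\begin{lem}\label{fredholm}
Let $\mathcal{Y}\subset\mathcal{X}$ be a continuous inclusion of Banach spaces with dense range. If a compact operator $T$ on $\mathcal{X}$ restricts to a compact operator $T_0$ on $\mathcal{Y}$, then every vector of $\mathcal{X}$ fixed by $T$ belongs to $\mathcal{Y}$.
\end{lem}

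\begin{proof}
Restriction of functionals embeds $\ker(1-T^*)$ into $\ker(1-T_0^*)$. Hence
\[
\dim\ker(1-T)=\dim\ker(1-T^*)\leq\dim\ker(1-T_0^*)=\dim\ker(1-T_0)<\infty .
\]
Since $\ker(1-T_0)\subset\ker(1-T)$, the two kernels coincide.
\end{proof}

We also use Lomonosov's lemma (\cite{Lom}; see \cite[Chapter 8]{RR}). It says that if $\mathcal{T}$ is an algebra of bounded operators on a Banach space such that $\mathcal{T}v$ is dense for every $v\neq0$, and $T$ is a nonzero compact operator, then $ST$ has a nonzero fixed vector for some $S\in\mathcal{T}$.

\begin{tw}\label{regular}
Let $\G$ be a regular locally compact quantum group.
\begin{enumerate}
\item Both Haar weights are densely defined on every nonzero right invariant $C^*$-subalgebra of $\alg$.
\item A right coideal $\nlg$ is integrable if and only if $\alg\cap\nlg\neq\{0\}$.
\item If $\G$ is also coamenable, then $\clg\mapsto\clg''$ and $\nlg\mapsto\alg\cap\nlg$ are mutually inverse bijections between the nonzero right invariant $C^*$-subalgebras of $\alg$ and the integrable right coideals.
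\end{enumerate}
\end{tw}

\begin{proof}
(i) Let $\clg$ be such a subalgebra. Since $\Lambda$ is closed, $\mathcal{Y}=\alg\cap\Nphi$ is a Banach space for the norm $\|m\|+\|\Lambda(m)\|$, and it is dense in $\alg$. The set $\Omega=\{\nu_{\xi,\eta}:\xi\in\dom(\delta^{1/2}),\ \eta\in H\}$ is dense in $\mlg_*$. Let $\mathcal{T}$ be the algebra of operators on $\alg$ generated, without adjoining a unit, by the maps
\[
T_{x,\nu}:m\mapsto xR_\nu(m),\qquad x\in\clg,\ \nu\in\Omega .
\]
Each $T_{x,\nu}$ preserves $\clg$, and it is compact on $\alg$ by Lemma~\ref{compact}. By \eqref{Vformula} and \eqref{reg1} it preserves $\mathcal{Y}$, and $\Lambda\circ T_{x,\nu}=k\circ\Lambda$ for a compact operator $k$ on $H$. A bounded sequence in $\mathcal{Y}$ therefore has a subsequence whose image under $T_{x,\nu}$ is Cauchy for both summands of the norm. So every element of $\mathcal{T}$ preserves $\clg$ and is compact both on $\alg$ and on $\mathcal{Y}$.

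By Lemma~\ref{transitive}, $\mathcal{T}c$ is dense in $\clg$ for each nonzero $c\in\clg$. In particular some $T\in\mathcal{T}$ restricts to a nonzero compact operator on $\clg$. Lomonosov's lemma, applied on the Banach space $\clg$, gives $S\in\mathcal{T}$ and $0\neq c\in\clg$ with $STc=c$. By Lemma~\ref{fredholm}, $c\in\Nphi$. The left ideal $\clg\cap\Nphi$ then contains $\mathcal{T}c$, so it is dense in $\clg$. The proof for $\psi$ is the same, with the first formula of \eqref{Vformula}.

(ii) If $\alg\cap\nlg\neq\{0\}$, then $\nlg$ is integrable by (i) and Proposition~\ref{closure}(ii). Conversely, let $0\neq a\in\nlg\cap\Nphi$. By \eqref{Wformula}, $R_\nu(a^*)$ is a slice of $W$, and so lies in $\alg$, whenever $\nu=\nu_{\xi,J\Lambda(b)}$. Such functionals are dense in $\mlg_*$, so one of these elements of $\alg\cap\nlg$ is nonzero.

(iii) Combine (ii) with Proposition~\ref{closure}.
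\end{proof}

Integrable coideals are in turn described by group-like projections of the dual in \cite[Theorem 1.8]{Kas}. Coamenability is used in (iii) only for the injectivity of $\clg\mapsto\clg''$, and we do not know whether it is needed there. For subalgebras preserved by the scaling group it is not, by Theorem~\ref{main}.

\section{A right invariant $C^*$-subalgebra without integrable elements}

We finish by showing that regularity cannot be omitted from Theorem~\ref{regular}, or even weakened to semi-regularity. The quantum group is a bicrossed product of the type constructed in \cite{VV}, and we rely on the computation of its $C^*$-algebra in \cite{BSV}.

\begin{tw}\label{example}
There are a coamenable semi-regular locally compact quantum group $\G$ and a nonzero right invariant $C^*$-subalgebra $\clg\subset C_0(\G)$ such that $\phi(x)=\infty$ for every nonzero positive $x\in\clg''$.
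\end{tw}

\begin{proof}
Let $G=SL_2(\br)$. Let $G_1\cong\br$ be the subgroup of lower triangular unipotent matrices and $G_2$ the subgroup of upper triangular matrices. Multiplication is a homeomorphism from $G_1\times G_2$ onto the open conull set of matrices with nonzero upper left entry. So $G_1,G_2$ is a matched pair, and the associated bicrossed product $\G$ is semi-regular \cite[Section 3]{BSV}. Its von Neumann algebra is
\[
\mlg=G_2\ltimes_\alpha L^\infty(G_1)=\big((\mathcal{L}(G_2)\ot1)\cup\alpha(L^\infty(G_1))\big)'',
\]
where $\mathcal{L}(G_2)$ is the group von Neumann algebra and $\alpha$ is the translation action on $L^\infty(G_1)=L^\infty(G/G_2)$. We use the coproduct $\Com$ of \cite{VV}, which is the opposite of the one in \cite{BSV}. The left Haar weight $\phi$ is then the dual weight of the Haar integral of $G_1$ \cite[Section 2.2]{VV}.

Put $\nlg=\mathcal{L}(G_2)\ot1$. Let $\hat Y\in L^\infty(G_2)\vot\mathcal{L}(G_2)$ be the left regular representation of $G_2$, and let $\beta$ be the action of $G_1$ on $L^\infty(G_2)$. By \cite[Section 3]{BSV},
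\[
(\id\ot\Com^{\mathrm{op}})(\hat Y_{12})=\hat Y_{12}\,\big((\id\ot\alpha)\beta\ot\id\big)(\hat Y)_{1234},
\]
where the two copies of $\mlg$ occupy the legs $2,3$ and $4,5$. On the right-hand side the fourth leg lies in $\mathcal{L}(G_2)$ and the fifth is trivial. Slicing the first leg gives $\Com^{\mathrm{op}}(\nlg)\subset\mlg\vot\nlg$. Thus $\nlg$ is a right coideal for $\Com$.

By \cite[Propositions 3.6 and 3.7]{BSV},
\[
\alg=\big[(C^*_r(G_2)\ot1)\,\alpha(C_0(G/G_2))\big]
\]
is the reduced crossed product of $C_0(G/G_2)$ by $G_2$, and $\alg_u$ is the full one. The group $G_2$ is solvable, hence amenable, so $\G$ is coamenable. The space $G/G_2$ is the projective line, which is compact. Therefore $C^*_r(G_2)\ot1\subset\alg\cap\nlg$. By Proposition~\ref{closure}(ii), $\clg=\alg\cap\nlg$ is a nonzero right invariant $C^*$-subalgebra with $\clg''=\nlg$.

Let $y\in\mathcal{L}(G_2)$ be positive and nonzero. The canonical operator valued weight from $\mlg$ to $L^\infty(G_1)$ sends $y\ot1$ to a constant $\lambda\in(0,\infty]$, namely the value of the Plancherel weight at $y$. Since $G_1\cong\br$ has infinite Haar measure, $\phi(y\ot1)=\int_{G_1}\lambda\,dg=\infty$.
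\end{proof}

\end{document}
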